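\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[parfill]{parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{maina}{Theorem A}
\newtheorem*{mainb}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbb{Z}}

\title{Realising and Splitting Poincar\'e Duality Complexes with Homotopy Idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending work of Turaev, Bleile and Bokor determined the fundamental triples of $n$-dimensional Poincar\'e duality complexes with $(n-2)$-connected universal cover, and showed that such a complex splits as a connected sum whenever its fundamental group splits as a free product. We give short proofs of both theorems. The realising complex is the telescope of a homotopy idempotent on the $(n-1)$-skeleton of $K(G,1)$, with one $n$-cell attached. Duality is read off from that cell in degrees $0$ and $n$, and follows in the other degrees by dimension shifting.
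\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

A Poincar\'e duality complex of dimension $n$ (a \emph{PD$^n$-complex}) has the global duality of a closed manifold without its local structure. When $n\ge3$ and the universal cover is $(n-2)$-connected, the study of such a complex reduces to algebra. The invariant which effects the reduction is the \emph{fundamental triple} $(G,\omega,\mu)$, where $G$ is the fundamental group, $\omega$ is the orientation character and $\mu\in H_n(G;\Z^\omega)$ is the image of the fundamental class.

For $n=3$, Hendriks \cite{He} proved that the triple determines the oriented homotopy type. Turaev \cite{Tu} found which triples occur, in terms of a homomorphism $\nu$ now called the \emph{Turaev map}. He deduced a splitting theorem, and conjectured that all three results hold for every $n\ge3$. Baues and Bleile \cite{BaB} established the classification. Bleile and Bokor \cite{BB} established realisation and splitting, and their work was published jointly with Hillman \cite{BBH}. These last two results are our subject.

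\begin{maina}
Let $n\ge3$ and let $G$ be a finitely presentable group of type FP$_{n-1}$ with $H^i(G;\Z[G])=0$ for $1<i<n-1$. Take $\omega\in H^1(G;\Z/2\Z)$ and $\mu\in H_n(G;\Z^\omega)$. There is a PD$^n$-complex with $(n-2)$-connected universal cover and fundamental triple $(G,\omega,\mu)$ if and only if $\nu(\mu)$ is an isomorphism in the stable category of $\Z[G]$.
\end{maina}

The statement in \cite{BB} assumes FP$_n$, which is weakened to FP$_{n-1}$ in \cite{BBH}. The coefficient module $^{\omega}\Z[G]$ used in both papers is isomorphic to $\Z[G]$.

\begin{mainb}
Let $n\ge3$ and let $W$ be a PD$^n$-complex with $(n-2)$-connected universal cover. Each decomposition $\pi_1(W)=G_1*G_2$ is induced by an oriented homotopy equivalence $W\simeq X_1\#X_2$, where $X_j$ is a PD$^n$-complex with group $G_j$ and $(n-2)$-connected universal cover. Moreover, $W$ is a connected sum of two PD$^n$-complexes other than homotopy spheres if and only if $\pi_1(W)$ is a free product of two non-trivial groups.
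\end{mainb}

The proof of Theorem A in \cite{BB,BBH} uses Wall's normal form for PD$^n$-complexes, a computation with a chain diagonal, a factorisation theorem for stable isomorphisms, homotopy systems and the self-duality of the cap product. It needs a second construction when a certain projective module is not free. Theorem B is then derived from the classification theorem. Hillman \cite[\S3]{Hi12} has a shorter treatment for $n=3$, which realises only the pair $(G,\omega)$; it relies on the symmetry of the diagonal and refers to \cite{Tu} for the non-free case. See also \cite[Chapter 2]{Hi24}.

None of these ingredients is needed here. We read Turaev's condition as saying that the augmentation ideal represents the functor $H_{n-1}(G;-)$ on the stable category. In that form it follows at once from duality, and it visibly passes to free factors. It also yields a homotopy idempotent, whose telescope is the required complex without its top cell. This single construction covers all cases and commutes with wedges, which gives Theorem B.

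Several ideas are borrowed. Attaching a cell along the dual of a representative of $\nu(\mu)$ is due to Turaev, who also knew that $\nu$ is bijective. Formula \eqref{eq:rep} is an instance of the Auslander--Bridger description of Tor by the transpose \cite{AB}. Splitting idempotents by telescopes is classical (see \cite{Dy}), and it takes the place of the Eilenberg swindle in the earlier proofs. The dimension shifting is modelled on the theory of duality groups \cite{BE}. Correcting a map on the cells of dimension $n-1$, as in Lemma \ref{lem:unique}, is a device from the proofs of classification \cite{Tu,BaB}.

Section \ref{sect:notation} sets up notation and proves two standard lemmas. Sections \ref{sect:necessity} and \ref{sect:sufficiency} prove the two directions of Theorem A, and Section \ref{sect:connsum} proves Theorem B.

\section{Notation and Background}\label{sect:notation}

\subsection{}
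Fix $n\ge3$, a group $G$ and a homomorphism $\omega\colon G\to\Z/2\Z$. Let $\Lambda=\Z[G]$, with the involution $\bar\gamma=(-1)^{\omega(\gamma)}\gamma^{-1}$ for $\gamma\in G$, and let $\iota\colon I\to\Lambda$ be the inclusion of the augmentation ideal. Modules are left $\Lambda$-modules, and $\Hom$ and $\otimes$ are taken over $\Lambda$. We write $M^\omega$ for $M$ with the right action $m\lambda=\bar\lambda m$, and $C^*$ for $\Hom(C,\Lambda)$ with the left action $(\lambda\varphi)(c)=\varphi(c)\bar\lambda$. We identify $\Lambda^\omega\otimes C$ with $C$ by $\lambda\otimes c\mapsto\bar\lambda c$, so that $I^\omega\otimes C=\bar IC$ when $C$ is free.

The morphism group $[A,M]$ of the \emph{stable category} is $\Hom(A,M)$ modulo the maps which factor through a projective module. If $P\to M$ is any surjection with $P$ free, then
\begin{equation}\label{eq:stable}
[A,M]=\coker\big(\Hom(A,P)\to\Hom(A,M)\big).
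\end{equation}

\subsection{}\label{sub:spaces}
Spaces are CW-complexes with one $0$-cell, and maps and homotopies are pointed. We write $X^{[k]}$ for the $k$-skeleton of $X$, and $C_i(X)$ and $Z_i(X)$ for the cellular chains and cycles of its universal cover.

We say that $X$ is \emph{over $G$} if $\pi_1(X)=G$ and its universal cover is $(n-2)$-connected. A map between such complexes is \emph{over $G$} if it induces the identity of $G$. A complex over $G$ can be enlarged to a $K(G,1)$ by attaching cells of dimension at least $n$. Thus $H^i(X;M)=H^i(G;M)$ for $i\le n-2$, and $H_i(X;P^\omega)=0$ for $1\le i\le n-2$ when $P$ is free.

The connecting homomorphisms of $0\to I\to\Lambda\to\Z\to0$ are denoted by $\delta$. If $1\otimes c$ represents $x\in H_n(X;\Z^\omega)$, then $dc\in\bar IC_{n-1}(X)$ represents $\delta x\in H_{n-1}(X;I^\omega)$.

\begin{lem}[Hopf]\label{lem:hopf}
If $X$ is over $G$ and $P\to M$ is a surjection with $P$ free, then
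\[
H_{n-1}(X;P^\omega)\longrightarrow H_{n-1}(X;M^\omega)\longrightarrow H_{n-1}(G;M^\omega)\longrightarrow0
\]
is exact.
\end{lem}

\begin{proof}
Enlarge $X$ to $K=K(G,1)$ as above. The second map is onto because $X^{[n-1]}=K^{[n-1]}$, and the composite is zero because $H_{n-1}(G;P^\omega)=0$. A cycle of $X$ which bounds in $K$ has the form $\sum m_k\otimes dc_k$ with $c_k\in C_n(K)$. Lifting the $m_k$ to $P$ lifts it to a cycle of $X$.
\end{proof}

Let $f\colon L\to L'$ be a cellular map over $G$ between $(n-1)$-dimensional complexes. By the Hurewicz theorem, $\pi_{n-1}(L')=Z_{n-1}(L')$. Given a homomorphism $t\colon C_{n-1}(L)\to Z_{n-1}(L')$, we \emph{alter $f$ by $t$} by adding the sphere $t(a)$ to $f$ on each $(n-1)$-cell $a$. This leaves $f$ unchanged on $L^{[n-2]}$ and adds $t$ to its chain map. Two cellular maps which agree on $L^{[n-2]}$ and on chains have zero difference cochain, and so are homotopic.

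\subsection{}
A \emph{PD$^n$-complex} is a complex $X$ with finitely presentable fundamental group, a character $\omega$ and a class $[X]\in H_n(X;\Z^\omega)$ such that
\[
-\smallfrown[X]\colon H^i(X;M)\longrightarrow H_{n-i}(X;M^\omega)
\]
is bijective for all $i$ and $M$. For any class $[X]$, this map is natural in $M$ and commutes up to sign with connecting homomorphisms. In degree $0$ it sends $\alpha\in H^0(X;M)=\Hom(\Z,M)$ to $\alpha_*[X]$, and in degree $n$ it is, up to sign, evaluation on $[X]$.

\subsection{Homotopy Idempotents}

\begin{lem}\label{lem:tel}
Let $r\colon L\to L$ be a cellular map with $r^2\simeq r$. Let $T$ be the reduced mapping telescope of $L\xrightarrow{r}L\xrightarrow{r}\cdots$, and let $u\colon L\to T$ be the inclusion of the first stage. There is a map $v\colon T\to L$ such that $vu=r$ and $uv$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Define $v$ by $r$ on each stage and by the homotopy $r\simeq r^2$ on each cylinder. Since $\pi_k(T)$ is the direct limit of $\pi_k(L)$ under the idempotent $r_*$, the map $u_*$ is onto and $u_*r_*=u_*$. Hence $u_*v_*u_*=u_*$, so $uv$ induces the identity on homotopy groups. Apply Whitehead's theorem.
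\end{proof}

If $L$ and $r$ are over $G$, then so are $T$, $u$ and $v$. It follows from the lemma that, with any coefficients, $u_*$ is onto in homology with kernel $\ker r_*$, and $u^*$ is injective in cohomology with image $\im r^*$.

\section{The Realisation Condition and its Necessity}\label{sect:necessity}

\subsection{}
Suppose that $G$ is finitely presentable and of type FP$_{n-1}$. Then some $K(G,1)$ has finite $(n-1)$-skeleton (see \cite[\S VIII.7]{Br}), so there is a finite $(n-1)$-dimensional complex $L$ over $G$. Put
\[
F=\coker\big(d^*\colon C_{n-2}(L)^*\to C_{n-1}(L)^*\big),
\]
and let $q\colon C_{n-1}(L)^*\to F$ be the projection.

For $C$ finitely generated and free, there are natural isomorphisms
\begin{align*}
M^\omega\otimes C&\cong\Hom(C^*,M), & m\otimes c&\longmapsto\big(\varphi\mapsto\overline{\varphi(c)}\,m\big),\\
(C^*)^\omega\otimes M&\cong\Hom(C,M), & \varphi\otimes m&\longmapsto\big(c\mapsto\varphi(c)\,m\big).
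\end{align*}
Applying them to $d\colon C_{n-1}(L)\to C_{n-2}(L)$ and taking a kernel and a cokernel gives
\begin{equation}\label{eq:L}
H_{n-1}(L;M^\omega)=\Hom(F,M),\qquad H^{n-1}(L;M)=F^\omega\otimes M .
\end{equation}
By \eqref{eq:stable} and Lemma \ref{lem:hopf}, the first of these induces a natural isomorphism
\begin{equation}\label{eq:rep}
H_{n-1}(G;M^\omega)=[F,M].
\end{equation}

The \emph{Turaev map} is the composite
\[
\nu\colon H_n(G;\Z^\omega)\xrightarrow{\ \delta\ }H_{n-1}(G;I^\omega)=[F,I].
\]
If $1\otimes c$ represents $\mu$, then $\nu(\mu)$ is the class of $q\varphi\mapsto\overline{\varphi(dc)}$, so this agrees with the definition in \cite{BB,BBH}.

Under \eqref{eq:rep}, precomposition with $\nu(\mu)$ is the map
\[
\tau_M\colon[I,M]\longrightarrow H_{n-1}(G;M^\omega),\qquad\psi\longmapsto\psi_*\delta\mu .
\]
By Yoneda's lemma, $\nu(\mu)$ is a stable isomorphism if and only if
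\begin{equation}\label{eq:T}
\tau_M\text{ is bijective for every module }M.\tag{T}
\end{equation}
Condition \eqref{eq:T} does not involve $L$, and makes sense for any group $G$.

\subsection{}
The following proves the ``only if'' part of Theorem A.

\begin{prop}\label{prop:nec}
The fundamental triple of a PD$^n$-complex $X$ over $G$ satisfies \eqref{eq:T}.
\end{prop}

\begin{proof}
Let $P\to M$ be a surjection with $P$ free. The natural map
\[
\Hom(I,M)\longrightarrow\Ext^1(\Z,M)=H^1(X;M),\qquad\psi\longmapsto\psi_*\delta(1),
\]
is onto. Its kernel consists of the maps which extend to $\Lambda$, and these lift to $P$. So \eqref{eq:stable}, duality and Lemma \ref{lem:hopf} give, in turn,
\begin{align*}
[I,M]&\cong\coker\big(H^1(X;P)\to H^1(X;M)\big)\\
&\cong\coker\big(H_{n-1}(X;P^\omega)\to H_{n-1}(X;M^\omega)\big)\cong H_{n-1}(G;M^\omega).
\end{align*}
The composite is $\pm\tau_M$, since $\delta(1)\smallfrown[X]=\pm\delta[X]$.
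\end{proof}

\section{Sufficiency of the Condition}\label{sect:sufficiency}

In this section $G$ satisfies the hypotheses of Theorem A.

\subsection{}
We first turn the stable isomorphism into a homotopy idempotent.

\begin{dfn}
A \emph{model} for $(G,\omega,\mu)$ consists of a finite $(n-1)$-dimensional complex $L$ over $G$, homomorphisms $h\colon F\to I$ and $g\colon I\to F$, and a cellular map $r\colon L\to L$ over $G$, such that
\begin{itemize}
\item[(a)] $h$ represents $\nu(\mu)$ and $hg=1$;
\item[(b)] $r^2\simeq r$, and the dual of the chain map of $r$ induces $gh$ on $F$.
\end{itemize}
\end{dfn}

\begin{lem}\label{lem:model}
A triple which satisfies \eqref{eq:T} has a model.
\end{lem}

\begin{proof}
Choose any $L$ and any $h$ representing $\nu(\mu)$. Wedging an $(n-1)$-sphere onto $L$ adds a summand $\Lambda$ to $F$, and every extension of $h$ over that summand still represents $\nu(\mu)$. As $I$ is finitely generated, we may therefore assume that $h$ is onto.

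Let $g$ be a stable inverse of $h$. Then $1-hg$ factors through a projective module, so it lifts through $h$. Adding the lift to $g$, we arrange that $hg=1$, and $g$ is still a stable inverse of $h$.

Now $p=1-gh$ is an idempotent which factors through a projective module, so $p=qs$ for some $s\colon F\to C_{n-1}(L)^*$. Replacing $s$ by $sp$, we have $sqs=s$. Thus $sq$ is an idempotent on $C_{n-1}(L)^*$ which kills $\im d^*$. It is the dual of an idempotent $t$ on $C_{n-1}(L)$ with $dt=0$.

Let $r$ be the identity of $L$ altered by $-t$. Then $r^2\simeq r$ because $(1-t)^2=1-t$, and $r$ induces $gh$ on $F$ because $q(1-sq)=(1-p)q$.
\end{proof}

\subsection{}
Given a model, let $T\supset L$ be the telescope of $r$. Let $z\in\pi_{n-1}(L)=Z_{n-1}(L)$ correspond to $\iota h\colon F\to\Lambda$ under \eqref{eq:L}. Explicitly,
\begin{equation}\label{eq:z}
\overline{\varphi(z)}=h(q\varphi)\qquad\text{for all }\varphi\in C_{n-1}(L)^*.
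\end{equation}
Then $z$ lies in $\bar IC_{n-1}(L)$ and represents $\delta\mu$. Put
\[
X=T\cup_z e^n ,
\]
an $n$-dimensional complex over $G$.

The new cell gives a chain $e$ with $de=z$, so $1\otimes e$ represents a class $[X]\in H_n(X;\Z^\omega)$, and $z$ represents $\delta[X]$. Since $H_n(G;\Lambda^\omega)=0$, the map $\delta$ is injective on $H_n(G;\Z^\omega)$. Hence the image of $[X]$ in that group is $\mu$.

\begin{prop}\label{prop:suff}
$(X,\omega,[X])$ is a PD$^n$-complex.
\end{prop}

\begin{proof}
By Lemma \ref{lem:tel}, $T$ has no homology or cohomology above degree $n-1$. On the two groups in \eqref{eq:L}, $r$ acts through $gh$. As $hg=1$, the same lemma gives
\[
H_{n-1}(T;M^\omega)=\Hom(I,M),\qquad H^{n-1}(T;M)=I^\omega\otimes M,
\]
with $u_*$ and $u^*$ both induced by $g$. By \eqref{eq:z}, the boundary and coboundary maps of the pair $(L\cup_ze^n,L)$ are induced by $\iota h$. Those of $(X,T)$ are therefore induced by $\iota hg=\iota$, and the exact sequences of $(X,T)$ read
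\begin{gather}
0\to H_n(X;M^\omega)\to\Hom(\Lambda,M)\xrightarrow{\ \iota^*\ }\Hom(I,M)\to H_{n-1}(X;M^\omega)\to0,\label{eq:hom}\\
0\to H^{n-1}(X;M)\to I^\omega\otimes M\xrightarrow{\ \iota\otimes1\ }\Lambda^\omega\otimes M\to H^n(X;M)\to0.\label{eq:coh}
\end{gather}
We show that $D^i=-\smallfrown[X]\colon H^i(X;M)\to H_{n-i}(X;M^\omega)$ is bijective for all $M$. Both groups vanish unless $0\le i\le n$.

\emph{Degrees $0$ and $n$.} By \eqref{eq:hom}, $m\mapsto[m\otimes e]$ is an isomorphism from the invariants $H^0(X;M)$ to $H_n(X;M^\omega)$. This is $D^0$. By \eqref{eq:coh}, evaluation on $e$ is an isomorphism from $H^n(X;M)$ to $M/\bar IM=H_0(X;M^\omega)$. This is $\pm D^n$.

\emph{Degree $1$.} Embed $M$ in an injective module $J$. Then $H^1(X;J)=H^1(G;J)=0$, and $H_{n-1}(X;J^\omega)=0$ by \eqref{eq:hom}. So $D^1$ for $M$ is, up to sign, the map of cokernels induced by $D^0$ for $J\to J/M$. It is therefore bijective.

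\emph{Degrees $2\le i\le n-1$.} Take an exact sequence $0\to N\to P\to M\to0$ with $P$ free. Then $H_{n-i}(X;P^\omega)=0$, as $X$ is over $G$. Also $H^i(X;P)=0$. For $i=n-1$ this follows from \eqref{eq:coh}. For $i\le n-2$ the group is $H^i(G;P)$, which is a direct sum of copies of $H^i(G;\Lambda)=0$ because $L$ is finite. So $D^i$ for $M$ is, up to sign, the map of kernels induced by $D^{i+1}$ for $N\to P$. Descending induction from $D^n$ finishes the proof.
\end{proof}

Lemma \ref{lem:model} and Proposition \ref{prop:suff} prove the ``if'' part of Theorem A.

\section{Connected Sum Decompositions}\label{sect:connsum}

\subsection{}
Following Wall \cite{W67}, the connected sum of PD$^n$-complexes $X_j=X_j'\cup_{f_j}e^n$ $(j=1,2)$ is
\[
X_1\#X_2=(X_1'\vee X_2')\cup_{f_1+f_2}e^n .
\]
Here $X_j'$ is dominated by an $(n-1)$-dimensional complex, and the $n$-cell carries the fundamental class. The complexes of Section \ref{sect:sufficiency} already have this form, with $X'=T$. In \cite{BB}, $X_j'$ is taken to be $(n-1)$-dimensional when $n>3$. This makes no difference, since a complex dominated by one of dimension $m\ge3$ is homotopy equivalent to one of dimension $m$ \cite[Theorem E]{W65}.

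\begin{lem}\label{lem:unique}
Let $X$ be built from a model for $(G,\omega,\mu)$ as in Section \ref{sect:sufficiency}, and let $W$ be a PD$^n$-complex over $G$ with that triple. There is a homotopy equivalence $X\to W$ over $G$ which sends $[X]$ to $[W]$.
\end{lem}

\begin{proof}
Put $L'=W^{[n-1]}$. Since $\pi_k(L')=0$ for $2\le k\le n-2$, there is a cellular map $f\colon L\to L'$ over $G$. Let $1\otimes c$ represent $[W]$. The cycles $dc$ and $f_*z$ in $\bar IC_{n-1}(L')$ both represent $\delta\mu$. Their difference is thus the boundary of an element of $\bar IC_n(K)$, where $K\supset W$ is a $K(G,1)$ with $(n-1)$-skeleton $L'$. Hence
\[
dc-f_*z=\sum\bar\lambda_ky_k\qquad\text{with }\lambda_k\in I,\ y_k\in Z_{n-1}(L').
\]
As $h$ is onto, \eqref{eq:z} provides $\varphi_k\in C_{n-1}(L)^*$ with $\varphi_k(z)=\bar\lambda_k$. After altering $f$ by $\sum\varphi_k(-)y_k$, we have $f_*z=dc$.

Since $hgh=h$, we have $r_*z=z$, so $fv\colon T\to L'$ sends the attaching class of $e^n$ to $dc$. Extend $fv$ over $e^n$ by a disc representing $c\in C_n(W)=\pi_n(W^{[n]},L')$. This gives a map $\Phi\colon X\to W$ over $G$ with $\Phi_*[X]=[W]$.

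Now $\Phi^*$ is bijective on $H^0(-;\Lambda)$ and $H^1(-;\Lambda)$, and $\Phi_*(\Phi^*\alpha\smallfrown[X])=\alpha\smallfrown[W]$. By duality, $\Phi$ induces isomorphisms on $H_n$ and $H_{n-1}$ of the universal covers. Their other reduced homology groups vanish, so $\Phi$ is a homotopy equivalence.
\end{proof}

\subsection{}
Suppose that $G=G_1*G_2$, and write $\Lambda_j$, $I_j$, $\omega_j$ for the group ring, augmentation ideal and restricted character of $G_j$. We use the standard decompositions
\[
I=\bigoplus_j\Lambda\otimes_{\Lambda_j}I_j,\qquad H_i(G;-)=\bigoplus_jH_i(G_j;-),\qquad H^i(G;-)=\bigoplus_jH^i(G_j;-)\qquad(i\ge2).
\]
In particular, $\mu=\mu_1+\mu_2$ with $\mu_j\in H_n(G_j;\Z^{\omega_j})$. Every $\Lambda_j$-module becomes a $\Lambda$-module through the retraction $G\to G_j$.

We also use the Bieri--Eckmann criterion \cite[Theorem 1.3]{Bi}: a group $\Gamma$ is of type FP$_m$ if and only if $\varinjlim H^i(\Gamma;M_\alpha)=0$ for all $i\le m$ and all direct systems of modules with $\varinjlim M_\alpha=0$.

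\begin{lem}\label{lem:factors}
If $(G,\omega,\mu)$ is the triple of a PD$^n$-complex $W$ over $G=G_1*G_2$, then $G_j$ satisfies the hypotheses of Theorem A, and $(G_j,\omega_j,\mu_j)$ satisfies \eqref{eq:T}.
\end{lem}

\begin{proof}
As a retract of $G$, the group $G_j$ is finitely presentable. For a $\Lambda_j$-module $M$ and $i\le n-1$, there are natural injections
\[
H^i(G_j;M)\longrightarrow H^i(G;M)\longrightarrow H^i(W;M)\cong H_{n-i}(W;M^\omega).
\]
The last functor commutes with direct limits, so $G_j$ is of type FP$_{n-1}$. For $1<i<n-1$, the group $H^i(G_j;\Lambda_j)$ is a summand of $H^i(G_j;\Lambda)$, and hence of $H^i(G;\Lambda)\cong H_{n-i}(W;\Lambda^\omega)=0$.

Free $\Lambda$-modules are free over $\Lambda_j$, so \eqref{eq:stable} gives $[I,M]=[I_1,M]\oplus[I_2,M]$ for each $\Lambda$-module $M$, where the $j$th summand is formed over $\Lambda_j$. Since $\delta\mu$ is the sum of the images of $\delta\mu_1$ and $\delta\mu_2$, the map $\tau_M$ is the direct sum of the corresponding maps for $G_1$ and $G_2$. It is bijective by Proposition \ref{prop:nec}, hence so is each summand. As every $\Lambda_j$-module is the restriction of a $\Lambda$-module, this is \eqref{eq:T} for $G_j$.
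\end{proof}

Taking $G_2=1$ shows that $G$ itself satisfies the hypotheses of Theorem A.

\begin{proof}[Proof of Theorem B]
Let $(G,\omega,\mu)$ be the triple of $W$, with $G=G_1*G_2$. By Lemmas \ref{lem:factors} and \ref{lem:model}, each $(G_j,\omega_j,\mu_j)$ has a model $(L_j,h_j,g_j,r_j)$. Let $X_j=T_j\cup_{z_j}e^n$ be the resulting PD$^n$-complex.

The wedge $L=L_1\vee L_2$ is over $G$. Its chain modules in positive degrees are the sums of those induced from $L_1$ and $L_2$, so $F=\bigoplus_j\Lambda\otimes_{\Lambda_j}F_j$. The sums of the maps induced from the $h_j$ and the $g_j$, together with $r_1\vee r_2$, then form a model for $(G,\omega,\mu)$. Its telescope is $T_1\vee T_2$ and its attaching class is $z_1+z_2$, so the complex built from it is $X_1\#X_2$. Lemma \ref{lem:unique} gives the required equivalence $X_1\#X_2\simeq W$. If $G_j\ne1$, then $X_j$ is not a homotopy sphere.

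Conversely, suppose that $W\simeq X_1\#X_2$. Then $\pi_1(W)=\pi_1(X_1)*\pi_1(X_2)$ by van Kampen's theorem. Since $X_j'$ is a retract of $X_1'\vee X_2'$, the group $\pi_k(X_j)$ is a retract of $\pi_k(W)$ for $k\le n-2$. So if $\pi_1(X_j)=1$, then $X_j$ is $(n-2)$-connected, and duality shows that it is a homotopy $n$-sphere.
\end{proof}

\end{document}
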